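\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Q{\mathbb{Q}}
\def\B{\mathbb{B}}
\def\1{\mathbf{1}}
\def\ii{\mathrm{i}}
\def\Var{\mathop{\rm Var}}
\def\Cov{\mathop{\rm Cov}}
\newcommand{\findem}{\hfill$\square$\par\medskip}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\title{Specular points and twinkles of a wind sea\\ converge to Gaussian multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standard spectra of wind waves (Phillips, Pierson--Moskowitz, JONSWAP) define a Gaussian surface which just fails to be differentiable, and the Rice formulas for its specular points diverge when the high frequency cutoff is removed. We find the limit of the points themselves. After normalization, the specular points and the twinkles converge in $L^1$ to Gaussian multiplicative chaos measures which do not depend on the shape of the cutoff. For specular points this holds inside an explicit ellipse of slopes, and there are none outside it. Twinkles survive in an ellipse which is larger by the factor $\sqrt{5/4}$. We deduce that the counts have non-Gaussian limits, that one picture of the glitter determines the surface in the limit, and that the reflected wave is a heavy-tailed mixture of Gaussian waves.
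\end{abstract}

\section{Introduction}

The glints on a sunlit sea are the points at which the gradient of the surface $W$ takes a value fixed by the positions of the source and of the observer. To describe them, one needs the distribution of a level set of a random field. Longuet-Higgins \cite{lh} computed the mean number of glints on a Gaussian surface. Aza\"{\i}s, Le\'on and Wschebor \cite{alw} went on to variances and, in one dimension, to a Central Limit Theorem. Their surface is smooth, has a finite range of dependence, and is lit and observed from further and further away.

The spectra used in oceanography do not give smooth surfaces. Those of Phillips \cite{ph} and Pierson--Moskowitz \cite{pm}, and the JONSWAP spectrum \cite{ha} of the numerical example in \cite{alw}, all decay like $\omega^{-5}$ in the frequency $\omega$. The variance of the slope then diverges logarithmically. One has to cut the spectrum at some wave number $K$, and the mean number of glints grows like a power of $K$. Measurements also point to a different kind of limit theorem: Shaw and Churnside \cite{sc} found that counts of laser glints on the ocean are fractal and approximately log-normal.

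Write $W_K(x,t)$, $x\in\R^d$, $d=1$ or $2$, for the surface after the cutoff. We study three random measures as $K\to\infty$.
\begin{itemize}
\item \emph{Specular points.} In the approximation of Longuet-Higgins these solve $\nabla W_K=kx$, where $k=\frac12(h_1^{-1}+h_2^{-1})$ and $h_1,h_2$ are the heights of the source and the observer. With the origin moved to the region under observation, the equation becomes
\begin{equation}\label{spec}
\nabla W_K(x,t)=s+kx .
\end{equation}
The slope $s\in\R^d$ says which part of the glitter pattern one is looking at. The case $k=0$ is allowed. We write $SP_K$ for the counting measure of the solutions at time $0$.

\item \emph{Reflected power.} In geometrical optics the brightness of a specular point is $|\det(\nabla^2W_K-kI)|^{-1}$. We write $RP_K$ for the measure $SP_K$ with these weights. Its mean density is the probability density of the slope, which is the relation used by Cox and Munk \cite{cm}.

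\item \emph{Twinkles.} Specular points appear and disappear in pairs, with a flash, at the points $(x,t)$ where (\ref{spec}) holds and $\det(\nabla^2W_K-kI)=0$. We write $TW_K$ for the counting measure of these points of space-time.
\end{itemize}

The variance matrix of $\nabla W_K$ has the form $\Lambda\log K+O(1)$. Suppose that $s/\log K\to\Lambda\gamma$ for some $\gamma\in\R^d$, and put $b=\gamma^T\Lambda\gamma$. Our main result, Theorem \ref{main}, is that the three measures, once normalized, converge to a Gaussian multiplicative chaos in the sense of Kahane \cite{ka}: the renormalized exponential of the distribution $\gamma\cdot\nabla W$. The sharp conditions are $b<2d$ for the first two measures and $b<2d+1$ for the third.

The paper is arranged as follows. Section \ref{rice} recalls the two Gaussian formulas that we use. Section \ref{secmain} contains the expectations and the limit theorem. In Section \ref{secrec} we recover the surface from its specular points. Section \ref{secnum} gives orders of magnitude for a standard sea, and Section \ref{secwave} gives the limit law of the reflected wave.

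\subsection*{Notation and hypotheses}

Gravity is normalized to $1$. For $z=(x,t)$ and $\xi\in\R^d$ put $\langle\xi,z\rangle=\xi\cdot x-|\xi|^{1/2}t$. Let $B=B_1+\ii B_2$, where $B_1,B_2$ are independent real white noises on $\R^d$. The linear deep water sea with directional spectrum $f$, cut at $K\geq e$, is
$$
W_K(z)=\mathrm{Re}\int_{\R^d}e^{\ii\langle\xi,z\rangle}\,\chi(|\xi|/K)\sqrt{f(\xi)}\,dB(\xi).
$$
The profile $\chi$ is non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $(A,\infty)$ for some $A\geq1$. The same integral without $\chi$ defines the continuous field $W$. We assume throughout:

\medskip\noindent
\textbf{(H)} $f\geq0$ is integrable. There are $\delta>0$ and a bounded function $D\geq0$ on $S^{d-1}$, with positive integral, such that
$$
|f(\xi)-f_0(\xi)|\leq(const)\,|\xi|^{-d-2-\delta}\quad\mbox{for }|\xi|\geq1,\qquad f_0(\xi):=D(\xi/|\xi|)\,|\xi|^{-d-2}.
$$
Since $|\xi|=\omega^2$, the three spectra named above satisfy (H), with any bounded spreading function of the direction. The matrix
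$$
\Lambda=\int_{S^{d-1}}\theta\theta^TD(\theta)\,d\theta
$$
is positive definite. On $S^0=\{\pm1\}$ we use counting measure.

The symbol $\nabla$ refers to $x$ only. We fix $k\geq0$ and $\gamma\in\R^d$, and take $s=s_K$ with
$$
s_K/\log K\to\Lambda\gamma,\qquad b:=\gamma^T\Lambda\gamma .
$$
Test functions $\phi$ are continuous with compact support, $\mu(\phi)=\int\phi\,d\mu$, and $\tilde\phi=\phi\,e^{-k\gamma\cdot x}$. The value of $(const)$ may vary from line to line.

We treat two settings together. In the \emph{static} one, $t=0$, $z$ ranges over $\R^d$ and $Q=d$. In the \emph{dynamic} one, $z$ ranges over $\R^{d+1}$ and $Q=d+\frac12$. Put
$$
\rho(z)=|x|+t^2,\qquad \Delta_K(y,\tau)=(y/K,\tau/\sqrt K).
$$
In both settings $\Delta_K$ has Jacobian $K^{-Q}$, and $\rho^{-\alpha}$ is locally integrable if and only if $\alpha<Q$. The closed Euclidean unit ball is $\B$.

\section{Rice formulas}\label{rice}

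We use the weighted Rice formula in the following form (\cite{aw}, Theorems 6.2 and 6.4 and Proposition 6.5). It is stated there for bounded continuous weights. It extends to Borel weights because both sides are measures.

\begin{theo}\label{thrice}
Let $O\subset\R^p$ be open. Let $H:O\to\R^p$ and $G$ be jointly Gaussian fields with smooth paths, not necessarily centered, such that $H(u)$ has a density $p_{H(u)}$ for each $u$. Then almost surely all zeros of $H$ are non-degenerate, and for every Borel function $g\geq0$,
$$
\E\sum_{u:\,H(u)=0}g(u,G)=\int_O\E\big[g(u,G)\,|\det H'(u)|\ \big|\ H(u)=0\big]\,p_{H(u)}(0)\,du .
$$
\end{theo}

We also use the Cameron--Martin formula. If $Y$ belongs to a centered Gaussian family, weighting $\P$ by $\exp(Y-\frac12\Var Y)$ adds $\Cov(V,Y)$ to each member $V$ of the family and leaves covariances unchanged.

\section{Specular points and twinkles}\label{secmain}

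\subsection{Covariance of the slope}

Put $X_K=\nabla W_K$ and $n=\lfloor\log K\rfloor$. For an integer $j\geq0$, let $Z_j$ be the gradient of the part of $W$ with $|\xi|\leq e^j$, and let $\mathcal F_j$ be generated by $B$ on that ball. For $j\leq n$, the field $X_K-Z_j$ is independent of $\mathcal F_j$. Define the symmetric matrices
$$
R_j(z)=\E[Z_j(0)Z_j(z)^T],\qquad C_K(z)=\E[X_K(0)X_K(z)^T],\qquad\Sigma_K=C_K(0),
$$
and put $m(z)=\lfloor\log_+(1/\rho(z))\rfloor$, with $m(0)=\infty$.

\begin{lem}\label{cov}
\begin{itemize}
\item[(a)] Uniformly in $j$, $K$ and $z$,
$$
R_j(z)=\min(j,m(z))\,\Lambda+O(1),\qquad C_K(z)=R_n(z)+O(1).
$$
\item[(b)] $R_j$ and $C_K$ converge, locally uniformly on $\{z\neq0\}$, to the same continuous function $C$.
\item[(c)] For every $\zeta$,
$$
\Sigma_K-C_K(\Delta_K\zeta)\to\Gamma(\zeta):=\int\xi\xi^T\big(1-\cos\langle\xi,\zeta\rangle\big)\chi^2(|\xi|)f_0(\xi)\,d\xi .
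$$
Each derivative of positive order of $\zeta\mapsto C_K(\Delta_K\zeta)$ or of $\zeta\mapsto R_n(\Delta_K\zeta)$ is bounded uniformly in $K$ and $\zeta$.
\end{itemize}
\end{lem}

\noindent\emph{Proof.} Replacing $f$ by $f_0$ changes the covariance of $Z_{j+1}-Z_j$ by $O(e^{-\delta j})$. After the substitution $\xi=e^ju^2\theta$, this covariance becomes
\begin{equation}\label{layer}
\int_{S^{d-1}}\theta\theta^TD(\theta)\int_1^{\sqrt e}\cos\big(e^j(\theta\cdot x)u^2-e^{j/2}tu\big)\frac{2\,du}{u}\,d\theta .
\end{equation}
If $e^j\rho(z)\leq1$, it equals $\Lambda+O(e^j\rho(z))$.

By van der Corput's lemma, the inner integral is $O\big((e^j|\theta\cdot x|+e^{j/2}|t|)^{-1/2}\big)$. Indeed, the first derivative test applies when the linear coefficient of the phase is much larger than the quadratic one, and the second derivative test applies otherwise. Since $\int|\theta\cdot x|^{-1/2}d\theta=(const)|x|^{-1/2}$, the expression (\ref{layer}) is $O\big((e^j\rho(z))^{-1/4}\big)$ if $e^j\rho(z)\geq1$. This bound also holds, with $j=n$, for the covariance of $X_K-Z_n$. There the range of $u$ is $[1,\sqrt{Ae}]$ and the amplitude has an additional monotone factor. Summing the geometric series gives (a) and (b).

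The left-hand side in (c) is the integral defining $\Gamma$, with $K^{d+2}f(K\xi)$ in place of $f_0(\xi)$. The region $|\xi|\leq1/K$ contributes $O(1/K)$. On the rest the integrand is $O(|\xi|^{1-d})$, so dominated convergence applies. Finally, each derivative in (c) is bounded by
$$
(const)\int_{|\xi|\leq AK}|\xi|^2(|\xi|/K)^{1/2}f(\xi)\,d\xi=O(1).
$$
\findem

In particular $\Sigma_K=\Lambda\log K+O(1)$ and $\gamma_K:=\Sigma_K^{-1}s_K\to\gamma$. The density of $X_K(0)$ at $s_K$ is
\begin{equation}\label{pK}
p_K=\kappa_K^{-1}e^{-\gamma_K\cdot s_K/2}=K^{-b/2+o(1)},\qquad\kappa_K:=\big((2\pi)^d\det\Sigma_K\big)^{1/2}\asymp n^{d/2}.
\end{equation}
Its density at $s_K+kx$ is $(1+o(1))\,p_Ke^{-k\gamma\cdot x}$, locally uniformly in $x$.

\subsection{The surface near a specular point}

We look at equation (\ref{spec}) on the scale of the shortest waves. For $z=(x,t)$ and $\zeta=(y,\tau)$, put
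$$
F_K^z(\zeta)=X_K(z+\Delta_K\zeta)-s_K-k(x+y/K).
$$
Let $U$ be the smooth $\R^d$-valued Gaussian field with mean $-\Gamma(\zeta)\gamma$ and covariance $\Gamma(\zeta)+\Gamma(\zeta')-\Gamma(\zeta-\zeta')$. Note that $U(0)=0$.

By a \emph{configuration} we mean one point $z_1$, or two distinct points $z_1,z_2$, each of which is given a type, $1$ or $2$. Set
$$
Y_i=\gamma_K\cdot X_K(z_i)\ \mbox{ for type }1,\qquad Y_i=\gamma\cdot Z_n(z_i)\ \mbox{ for type }2 .
$$
Type $1$ will correspond to the counts and type $2$ to the chaos. Let $\mathcal I$ be the set of indices of type $1$. Let $\Q_K$ be the probability whose density with respect to $\P$ is proportional to $\exp(\sum_iY_i)$.

\begin{lem}\label{local}
Fix a configuration and an integer $r$. Under $\Q_K$, the following holds as $K\to\infty$, locally uniformly in $\mathbf v=(v_i)_{i\in\mathcal I}$.
\begin{itemize}
\item[(a)] The density of $\mathbf F=(F_K^{z_i}(0))_{i\in\mathcal I}$ at $\mathbf v$ is $(1+o(1))\kappa_K^{-|\mathcal I|}$.
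\item[(b)] Given $\mathbf F=\mathbf v$, the fields $F_K^{z_i}-v_i$, $i\in\mathcal I$, and the vector $(Z_j(z_i))_{j\leq r,\,i}$ converge jointly in law. The limits are independent copies of $U$ and an independent vector with the $\P$-law of
$$
\Big(Z_j(z_i)+\sum_{i'}R_j(z_i-z_{i'})\gamma\Big)_{j\leq r,\,i}.
$$
The fields converge in every $\mathcal C^p$ norm on compact sets, and all moments of these norms stay bounded.
\end{itemize}
\end{lem}

\noindent\emph{Proof.} Under $\Q_K$ the mean of $\mathbf F$ is bounded, because $\Sigma_K\gamma_K=s_K$ and the covariances between distinct points are bounded. Its variance matrix is $\mathrm{diag}(\Sigma_K)+O(1)$, whose inverse is $O(1/n)$. This proves (a).

By Lemma \ref{cov}(c), the increments $F_K^{z_i}(\zeta)-F_K^{z_i}(0)$ and all their derivatives have bounded means, bounded variances and bounded covariances with $\mathbf F$, for $\zeta$ in a compact set. The same is true of the variables $Z_j(z_i)$, $j\leq r$. By Gaussian regression, conditioning on $\mathbf F=\mathbf v$ changes the means and covariances of all these variables by $O(1/n)$. Sobolev's inequality then gives the moment bounds and tightness.

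It remains to find the limits of the means and covariances before conditioning. By Lemma \ref{cov}(c), the covariance of the increments at $z_i$ tends to that of $U$, and the shift produced by $Y_i$ tends to $-\Gamma(\zeta)\gamma$. Their covariances with the increments at the other point, with the variable $Y_{i'}$ of that point, and with the $Z_j$, $j\leq r$, tend to $0$. This follows from Lemma \ref{cov}(b) and the continuity of $C$ and $R_j$. The limiting shift of $Z_j(z_i)$ is given by the Cameron--Martin formula. \findem

For a single point of type $1$, the density $d\Q_K/d\P$ is a function of $\mathbf F$, so the conditional laws under $\P$ and $\Q_K$ agree. Under $\P$ the field $F_K^z$ has the law of $F_K^0-kx$. Therefore, in the sense of Lemma \ref{local}(b) and locally uniformly in $z$,
\begin{equation}\label{palm}
\mbox{the $\P$-law of $F_K^z$ given $F_K^z(0)=0$ converges to that of $U$.}
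\end{equation}

\subsection{Expected numbers}

For an $\R^d$-valued function $F$ of $\zeta$, define a square system $\mathcal HF$ by
$$
\mathcal HF(y)=F(y)\quad\mbox{(static)},\qquad
\mathcal HF(\zeta,u)=\big(F(\zeta),\,\partial_yF(\zeta)u\big),\ \ u\in S^{d-1}\quad\mbox{(dynamic)}.
$$
Let $J$ be the absolute value of its Jacobian determinant. The zeros of $\mathcal HF_K^z$ are the specular points, or the twinkles together with a unit null vector of $\nabla^2W_K-kI$.

The vectors $\nabla W_K(z)$ and $\nabla^2W_K(z)u$ are non-degenerate and independent, so Theorem \ref{thrice} applies. In particular the zeros are isolated, and each twinkle corresponds to exactly two of them, with vectors $\pm u$.

Attach to each specular point or twinkle $z$ the value $J_z$ of $J$ for $F_K^z$ at $\zeta=0$. Our three measures are then instances of
$$
N_K=\sum_zw(J_z)\,\delta_z .
$$
The choice $w=1$ gives $SP_K$ and $TW_K$. In the static setting, $w(J)=1/J$ gives $K^dRP_K$. For $R\geq1$, let $N_K^R$ be the part of $N_K$ carried by the points at which $J_z<2/R$ or $\|F_K^z\|_{\mathcal C^3(2\B)}>R$.

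\begin{prop}\label{mean}
In each of the three cases, and for every $\gamma$, there is $\lambda\in(0,\infty)$ such that for every test function $\phi$ and every compact set $S$,
$$
\lim_{K\to\infty}\frac{\E N_K(\phi)}{K^Qp_K}=\lambda\int\tilde\phi\,dz,\qquad
\lim_{R\to\infty}\limsup_{K\to\infty}\frac{\E N_K^R(S)}{K^Qp_K}=0 .
$$
For $K^dRP_K$ one has $\lambda=1$. For $SP_K$ and $TW_K$ the constants are
$$
\lambda_{\rm sp}=\E|\det\partial_yU(0)|,\qquad
\lambda_{\rm tw}=\frac12\int_{S^{d-1}}\E\big[J\,\big|\,\partial_yU(0)u=0\big]\,p_{\partial_yU(0)u}(0)\,du,
$$
where $J$ is computed for $U$ at $(0,u)$.
\end{prop}

\noindent\emph{Proof.} We first check that the limit does not degenerate. The symmetric matrix $\partial_yU(0)$ and the variables $u\cdot\partial_\tau U(0)$ and $u\cdot\partial_u^2U(0)$ have the spectral symbols
$$
-\xi\xi^T,\qquad|\xi|^{1/2}(\xi\cdot u),\qquad-\ii(\xi\cdot u)^3
$$
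with respect to the measure $\chi^2f_0\,d\xi$. The distinct entries in this list are linearly independent on any set of positive Lebesgue measure. Hence the corresponding variables are jointly non-degenerate.

At a zero of the dynamic system, expansion of the determinant gives
$$
J=|u\cdot\partial_\tau U|\;|u\cdot\partial_u^2U|\;\sigma^2 .
$$
Here $\sigma=1$ if $d=1$, and $\sigma=u^\perp\cdot(\partial_yU)u^\perp$ if $d=2$, as one sees in the basis $(u,u^\perp)$. So $J>0$ almost surely in both settings, and the constants are positive.

Now apply Theorem \ref{thrice} in the variable $\zeta$. In the static setting, the intensity of $N_K$ at $z$ is
$$
K^Q\,p_{X_K(0)}(s_K+kx)\ \E\big[w(J)J\,\big|\,F_K^z(0)=0\big].
$$
In the dynamic setting one also conditions on $\partial_yF_K^z(0)u=0$, multiplies by the density of this vector at $0$, and integrates against $du/2$. The limit $\partial_yU(0)u$ is non-degenerate uniformly in $u$. By regression, the convergence (\ref{palm}) and the moment bounds therefore persist under this additional conditioning.

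Since $w(J)J$ equals $1$ or $J$, the first limit follows. For the second, insert the indicator that defines $N_K^R$. It remains to use the moment bounds and the fact that the limit of $J$ has no atom at $0$. \findem

\subsection{The limit theorem}

In either setting, define
$$
M_j(dz)=\exp\Big(\gamma\cdot Z_j(z)-\tfrac12\gamma^TR_j(0)\gamma\Big)dz .
$$
For $\phi\geq0$, the sequence $M_j(\phi)$ is a non-negative martingale. Hence $M_j$ converges vaguely, almost surely, to a random measure $M$, possibly zero. This is the Gaussian multiplicative chaos of $\gamma\cdot\nabla W$. We write $M^{\rm sp}$ for the static measure and $M^{\rm tw}$ for the dynamic one. Neither involves $\chi$.

\begin{theo}\label{main}
Assume (H), let $s_K/\log K\to\Lambda\gamma$ and put $b=\gamma^T\Lambda\gamma$. As $K\to\infty$, for every test function $\phi$:
\begin{itemize}
\item[(i)] If $b<2d$, then
$$
\frac{SP_K(\phi)}{\lambda_{\rm sp}K^dp_K}\to M^{\rm sp}(\tilde\phi)\qquad\mbox{and}\qquad\frac{RP_K(\phi)}{p_K}\to M^{\rm sp}(\tilde\phi)\qquad\mbox{in }L^1.
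$$
\item[(ii)] If $b<2d+1$, then
$$
\frac{TW_K(\phi)}{\lambda_{\rm tw}K^{d+1/2}p_K}\to M^{\rm tw}(\tilde\phi)\qquad\mbox{in }L^1.
$$
\item[(iii)] In these ranges the limit measures almost surely charge every non-empty open set. If $b>2d$ (respectively $b>2d+1$), the probability that a given bounded set contains a specular point at time $0$ (respectively a twinkle) tends to zero. The same holds in the case of equality when $s_K=\Sigma_K\gamma$.
\end{itemize}
\end{theo}

\noindent\textbf{Remarks on the statement.}
\begin{itemize}
\item For $\gamma=0$ the chaos is Lebesgue measure. So the counts are equivalent to their means when $s_K=o(\log K)$. For $\gamma\neq0$ they are not (Corollary \ref{noclt}).
\item Suppose $2d<b<2d+1$. At any given time the window is dark with high probability, yet it contains $K^{d+(1-b)/2+o(1)}$ twinkles per unit of time. For $d=2$ the two ellipses are in the ratio $\sqrt{5/4}$. The difference comes from the dispersion relation: waves of length $1/K$ have period of order $K^{-1/2}$.
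\item The Central Limit Theorem of \cite{alw} concerns another limit, in which the surface is fixed and the glitter pattern grows. Here the window is fixed and the range of wavelengths grows.
\item The closest results known to us concern the volume of the set where a scalar log-correlated field is high. It converges to a chaos by Biskup and Louidor \cite{bl} for the discrete free field, and by Junnila, Lambert and Webb \cite{jlw} for mollified fields. Here we count isolated solutions of a system of equations, and the singularity of the covariance depends on the direction and scales differently in space and time. The truncated second moment in Proposition \ref{general} below follows the method of Berestycki \cite{be}.
\item We do not treat slopes that approach the boundary of the ellipse from inside.
\end{itemize}

We first prove the convergence for an arbitrary bounded local observable.

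\begin{prop}\label{general}
Let $b<2Q$. Then $M_j(\phi)\to M(\phi)$ in $L^1$. Moreover, let $\Phi\geq0$ be a bounded continuous function on $\mathcal C^3(\B,\R^d)$ which vanishes when $|F(0)|$ exceeds some constant. Then
$$
\frac1{p_K}\int\phi(z)\Phi(F_K^z)\,dz\to c(\Phi)\,M(\tilde\phi)\quad\mbox{in }L^1,\qquad
c(\Phi):=\int_{\R^d}e^{-\gamma\cdot v}\,\E\Phi(v+U)\,dv .
$$
\end{prop}

\noindent\emph{Proof.} We may assume $\phi\geq0$. All points below lie in its support. We compare the two densities
$$
V^1(z)=p_K^{-1}\Phi(F_K^z),\qquad V^2(z)=c(\Phi)\,e^{-k\gamma\cdot x}\,\frac{M_n(dz)}{dz}.
$$
Given a configuration, let $V_i$ be the density with the type of $z_i$, evaluated at $z_i$. By (\ref{pK}),
$$
V_i=e^{Y_i-\frac12\Var Y_i}\,G_i,\qquad
G_i=\begin{cases}\kappa_K\,e^{-\gamma_K\cdot(F_K^{z_i}(0)+kx_i)}\,\Phi(F_K^{z_i})&\mbox{for type 1},\\ c(\Phi)\,e^{-k\gamma\cdot x_i}&\mbox{for type 2}.\end{cases}
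$$
So for any event $E$, with one point and with two points respectively,
\begin{equation}\label{tilt}
\E[V_1\1_E]=\E_{\Q_K}[G_1\1_E],\qquad\E[V_1V_2\1_E]=e^{\Cov(Y_1,Y_2)}\,\E_{\Q_K}[G_1G_2\1_E].
\end{equation}
Put $m=0$ for one point and $m=m(z_1-z_2)$ for two. Choose $\varepsilon>0$ with $b/2+3\varepsilon<Q$. For $a\geq1$ and $r\geq0$, consider the event
$$
E_r(z)=\big\{\gamma\cdot Z_j(z)\leq(b+\varepsilon)j+a\ \mbox{ for }0\leq j\leq r\big\}.
$$

\medskip\noindent\textbf{Step 1.} We establish two estimates, uniform over configurations. The first is
\begin{equation}\label{pin}
\E_{\Q_K}\Big[\prod_iG_i\ \Big|\ \mathcal F_j\Big]\leq(const)(1+j)^d\qquad\mbox{for }\min(n,m)\leq j\leq n .
\end{equation}
For $i\in\mathcal I$ we have $G_i\leq(const)\,n^{d/2}$, and $G_i=0$ unless $X_K(z_i)$ lies within a fixed distance of $s_K$. Under $\Q_K$ the vector $((X_K-Z_j)(z_i))_{i\in\mathcal I}$ is independent of $\mathcal F_j$. By Lemma \ref{cov}(a), its variance matrix is $(n-j)\,\mathrm{diag}(\Lambda)+O(1)$ for these $j$. It therefore falls in a ball of fixed radius with probability at most $(const)(1+n-j)^{-d|\mathcal I|/2}$. Since $n\leq(1+j)(1+n-j)$, this gives (\ref{pin}).

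The second estimate comes from Lemma \ref{cov}(a) and $\gamma_K\to\gamma$. For $K$ large and $j\leq n$, the Gaussian variable $\gamma\cdot Z_j(z_i)$ has variance $bj+O(1)$, and
\begin{equation}\label{drift}
\Big|\E_{\Q_K}[\gamma\cdot Z_j(z_i)]-b\big(j+\min(j,m)\big)\Big|\leq\frac{\varepsilon j}{2}+(const).
\end{equation}
Chernoff's bound with a small fixed parameter then gives $c>0$ such that
\begin{equation}\label{cross}
\Q_K\big(\gamma\cdot Z_j(z_i)>(b+\varepsilon)j+a\big)\leq A_m\,e^{-c(j+a)},
\end{equation}
where $A_m$ depends on the configuration only through $m$.

\medskip\noindent\textbf{Step 2.} Restricting to $E_n(z)$ costs little in $L^1$. Take one point, of either type $\iota$, and sum over the indices $j$ at which the constraint fails. By (\ref{tilt}), (\ref{pin}) and (\ref{cross}),
\begin{equation}\label{first}
\E\big[V^\iota(z)\1_{E_n(z)^c}\big]\leq(const)\sum_{j\geq0}(1+j)^de^{-c(j+a)}\leq(const)\,e^{-ca}.
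\end{equation}

\medskip\noindent\textbf{Step 3.} We bound the restricted two-point function
$$
T_K=\E\big[V_1V_2\1_{E_n(z_1)\cap E_n(z_2)}\big].
$$
Let $j=\min(n,m)$. By Lemma \ref{cov}(a), $\Cov(Y_1,Y_2)\leq(b+\varepsilon)j+(const)$. By (\ref{drift}), the mean of $\gamma\cdot Z_j(z_1)$ is now close to $2bj$. Markov's inequality for $e^{-\gamma\cdot Z_j(z_1)}$ yields
$$
\Q_K\big(\gamma\cdot Z_j(z_1)\leq(b+\varepsilon)j+a\big)\leq(const)\,e^{a}\,e^{(-b/2+3\varepsilon/2)j}.
$$
Together with (\ref{tilt}) and (\ref{pin}), this gives
\begin{equation}\label{dom}
T_K\leq(const)\,e^ae^{(b/2+3\varepsilon)j}\leq(const)\,e^a\big(1+\rho(z_1-z_2)^{-b/2-3\varepsilon}\big).
\end{equation}
The right-hand side is locally integrable and does not depend on $K$.

\medskip\noindent\textbf{Step 4.} For fixed $z_1\neq z_2$, we show that $T_K$ has a limit which does not depend on the types. Fix $r\geq m$ and first replace $E_n$ by $E_r$. In (\ref{tilt}), condition on $\mathbf F=\mathbf v$. Only a bounded set of values $\mathbf v$ contributes, and by Lemma \ref{local}(a) the density of $\mathbf F$ cancels the factors $\kappa_K$. Lemmas \ref{cov}(b) and \ref{local}(b) then give
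$$
\E\big[V_1V_2\1_{E_r(z_1)\cap E_r(z_2)}\big]\to c(\Phi)^2\,e^{-k\gamma\cdot(x_1+x_2)}\,e^{\gamma^TC(z_1-z_2)\gamma}\,\pi_r .
$$
Here $\pi_r$ is the probability that the shifted vector of Lemma \ref{local}(b) satisfies the constraints defining $E_r(z_1)\cap E_r(z_2)$. The boundary of this event is null, because each constrained variable either has a density or is zero.

By (\ref{pin}) and (\ref{cross}), replacing $E_n$ by $E_r$ changes $T_K$ by at most a constant depending on $m$ times $\sum_{j>r}(1+j)^de^{-cj}$. The sequence $\pi_r$ is non-increasing and does not depend on the types. Letting $r\to\infty$ proves the claim.

\medskip\noindent\textbf{Step 5.} Expand the square in
$$
\E\Big[\Big(\int\phi(z)\big(V^1(z)-V^2(z)\big)\1_{E_n(z)}\,dz\Big)^2\Big].
$$
The four resulting terms cancel in the limit, by Step 4 and dominated convergence using (\ref{dom}). With (\ref{first}), and letting $a\to\infty$, we get $\int\phi\,(V^1-V^2)\,dz\to0$ in $L^1$.

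Finally, (\ref{first}) and (\ref{dom}) also hold for type $2$ with $G_i=1$. So $M_n(\phi)$ is within $(const)e^{-ca}$ in $L^1$ of a sequence which is bounded in $L^2$. It is therefore uniformly integrable and converges in $L^1$. Since $\int\phi V^2dz=c(\Phi)M_n(\tilde\phi)$, the proposition follows. \findem

\noindent\emph{Proof of Theorem \ref{main}.} Let $b<2Q$ and $\phi\geq0$. We approximate $N_K$ by a local observable. Choose three continuous functions:
\begin{itemize}
\item $h\geq0$, of integral $1$, supported in the interior of $\B$;
\item $\eta:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$;
\item $w_R$, with $0\leq w_R\leq w$, equal to $0$ on $[0,1/R]$ and to $w$ on $[2/R,\infty)$.
\end{itemize}
Put
$$
\Phi_R(F)=\eta\big(\|F\|_{\mathcal C^3(\B)}/R\big)\sum_{\mathcal HF=0}h(\zeta)\,w_R(J),
$$
with an additional factor $\frac12$ in the dynamic setting.

If $\|F\|_{\mathcal C^3}\leq2R$, the zeros with $J\geq1/R$ are separated by a distance depending only on $R$. So $\Phi_R$ is bounded. It is also continuous. Indeed, if $F_l\to F$, the zeros that contribute to $\Phi_R(F_l)$ can accumulate only at zeros of $\mathcal HF$ with $J\geq1/R$. Near each of these, $\mathcal HF_l$ has exactly one zero for large $l$, by the inverse function theorem. Thus Proposition \ref{general} applies to $\Phi_R$.

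Since $F_K^{z-\Delta_K\zeta}=F_K^z(\cdot-\zeta)$, Fubini's theorem gives
$$
K^Q\int\phi(z')\Phi_R(F_K^{z'})\,dz'=\sum_zw_R(J_z)\int h(\zeta)\,\phi(z-\Delta_K\zeta)\,\eta\big(\|F_K^z(\cdot-\zeta)\|_{\mathcal C^3(\B)}/R\big)\,d\zeta,
$$
where the sum is over the points of $N_K$. At a point which is not counted in $N_K^R$, we have $w_R=w$ and $\eta=1$. Let $S$ be a compact neighborhood of the support of $\phi$. By the uniform continuity of $\phi$, the sum differs from $N_K(\phi)$ by at most $o(1)N_K(S)+\|\phi\|_\infty N_K^R(S)$. Propositions \ref{mean} and \ref{general} give
$$
\lim_{R\to\infty}\limsup_{K\to\infty}\ \E\Big|\frac{N_K(\phi)}{K^Qp_K}-c(\Phi_R)M(\tilde\phi)\Big|=0 .
$$
As $\E M(\tilde\phi)=\int\tilde\phi\,dz$, comparing expectations shows that $c(\Phi_R)\to\lambda$. This proves (i) and (ii).

For an open ball $O$, the event $\{M(O)>0\}$ has positive probability. It is unaffected by the removal of any $Z_j$ from the field, since $Z_j$ is continuous. By Kolmogorov's zero-one law it has probability $1$.

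If $b>2Q$, the expected count is $O(K^Qp_K)$ by Proposition \ref{mean}, and this tends to $0$ by (\ref{pK}). If $b=2Q$ and $s_K=\Sigma_K\gamma$, then $K^Qp_K=O((\log K)^{-d/2})$. This proves (iii). \findem

\begin{cor}\label{noclt}
Let $0<b<2Q$ and $\phi\geq0$, $\phi\neq0$. No affine normalization of $N_K(\phi)$ converges in law to $N(0,1)$. The coefficient of variation of $N_K(\phi)$ stays bounded away from zero, and it tends to infinity if $b\geq Q$.
\end{cor}

\noindent\emph{Proof.} Powers of a covariance are covariances. Hence
$$
\Var M(\tilde\phi)\geq\Var M_j(\tilde\phi)=\iint\tilde\phi(z)\tilde\phi(z')\big(e^{\gamma^TR_j(z-z')\gamma}-1\big)dz\,dz'\geq\Var\int\tilde\phi\ \gamma\cdot Z_j\,dz .
$$
The last variance is positive for large $j$. Indeed, along each ray $\int\tilde\phi(z)e^{\ii\langle\xi,z\rangle}dz$ is an analytic function of $|\xi|^{1/2}$ which is not zero at the origin. By Lemma \ref{cov}(a), the double integral tends to infinity if $b\geq Q$.

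So the limit in Theorem \ref{main} is non-negative and not constant, and therefore not Gaussian. The assertions follow from the convergence of types theorem and Fatou's lemma. \findem

We shall also need the moments of the static chaos. By Lemma \ref{cov}(a),
$$
\gamma^TR_j(x,0)\gamma=b\min\big(j,\log_+(1/|x|)\big)+O(1).
$$
Kahane's convexity inequality therefore compares the moments of $M^{\rm sp}$, up to constants, with those of the standard isotropic chaos of parameter $b$. The classical results on the latter (\cite{ka}; \cite{rv}, Section 2; \cite{bp}, Chapter 3) give, for $0<b<2d$ and $\phi\geq0$, $\phi\neq0$,
\begin{equation}\label{moments}
\E\big[M^{\rm sp}(\phi)^p\big]<\infty\ \mbox{ for }-\infty<p<\frac{2d}b,\qquad\E\big[M^{\rm sp}(\phi)^p\big]=\infty\ \mbox{ for }p>\frac{2d}b .
\end{equation}

\section{Recovering the surface from its specular points}\label{secrec}

In this section $t=0$. The randomness which remains in the limit carries the surface itself: the logarithm of the local number of glints is a consistent estimator of a directional derivative of $W$.

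That a chaos determines its field was proved by Berestycki, Sheffield and Sun \cite{bss} for the planar free field, and by Vihko \cite{vi} for a logarithmic kernel with a continuous remainder. We use their idea of averaging logarithms of local masses. Our remainder is in general discontinuous on the diagonal, so we give a proof.

\begin{theo}\label{rec}
Let $0<b<2d$. Fix a test function $h\geq0$, $h\neq0$, and put $h_{j,x}(y)=h(e^j(y-x))$. For every $g\in\mathcal C_c^\infty(\R^d)$ with $\int g=0$, we have in probability
$$
\lim_{j\to\infty}\lim_{K\to\infty}\int g(x)\Big[\log\big(1+SP_K(h_{j,x})\big)+k\gamma\cdot x\Big]dx=-\int W(x,0)\,\gamma\cdot\nabla g(x)\,dx .
$$
Moreover, $W(\cdot,0)$ is almost surely a measurable function of $M^{\rm sp}$.
\end{theo}

\noindent\emph{Proof.} For fixed $j$, the functions $h_{j,x}$, with $x$ in the support of $g$, form a compact family. The convergence in Theorem \ref{main}(i) is therefore uniform over this family, in probability. The limit is continuous and positive in $x$. The normalization $K^dp_K$ tends to infinity, and its logarithm disappears because $\int g=0$. So the inner limit is
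\begin{equation}\label{inner}
\int g(x)\big[\log M^{\rm sp}(\tilde h_{j,x})+k\gamma\cdot x\big]dx=\int g(x)\log M^{\rm sp}(h_{j,x})\,dx+O(e^{-j}).
\end{equation}

We reduce to an exact power law. Let $Y_j^0$ be the field $\gamma\cdot Z_j$ built from the same noise $B$ and the spectrum $f_0\1_{|\xi|>1}$, and let $M^0$ be its chaos. We have $(\sqrt f-\sqrt{f_0})^2\leq|f-f_0|$. So the $j$-th increment of the sequence $\gamma\cdot Z_j-Y_j^0$ has variance $O(e^{-\delta j})$ and frequencies at most $e^j$. The expected supremum of its modulus on a compact set is then $O(\sqrt j\,e^{-\delta j/2})$.

Thus $\gamma\cdot Z_j-Y_j^0$ converges locally uniformly to a continuous field $H$, and the difference of the variances converges as well. It follows that $M^{\rm sp}=(const)\,e^HM^0$. The expression (\ref{inner}) equals
$$
\int gH\,dx+\int g(x)\log M^0(h_{j,x})\,dx+o(1).
$$

The function $(\gamma\cdot\xi)^2f_0(\xi)$ is homogeneous of degree $-d$. Splitting the frequencies at $e^j$ and rescaling, we get
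\begin{equation}\label{lognormal}
\log M^0(h_{j,x})=Y_j^0(x)-(d+b/2)j+L_j(e^jx),
\end{equation}
where
$$
L_j(x)=\log\int h(y-x)\,e^{T_j(y)-T_j(x)}M'(dy).
$$
Here $T_j$ has spectral density $(\gamma\cdot\xi)^2f_0\1_{e^{-j}<|\xi|\leq1}$, and $M'$ is independent of $T_j$ and distributed as $M^0$.

We claim that $\int g(x)L_j(e^jx)\,dx\to0$ in $L^1$. This concerns only the law of each $L_j$, so we may build $M'$ and all the $T_j$ from one white noise. The increments of $T_j$ then converge locally uniformly, with expected error $O(e^{-j})$. Hence $\E|L_j(x)-L_\infty(x)|=O(e^{-j})$ for a stationary field $L_\infty$, which is integrable by (\ref{moments}) with $p=\pm1$.

Translations act on the noise as multiplication by $e^{\ii\xi\cdot x}$, and this action is mixing by the Riemann--Lebesgue lemma. Approximate $g$ by step functions and apply the mean ergodic theorem. It gives $\int g(x)L_\infty(e^jx)\,dx\to\E L_\infty(0)\int g=0$ in $L^1$, which proves the claim.

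Consequently (\ref{inner}) equals $\int g\,\gamma\cdot Z_j\,dx+o(1)$ in probability. Integration by parts gives the stated limit.

For the last assertion, it suffices to show that these limits span the Gaussian space of $W(\cdot,0)$. That space is isometric to the space of Hermitian functions in $L^2(f_e)$, where $f_e$ is the even part of $f$. Suppose that $u$ is orthogonal to all the limits. Then the Fourier transform of $(\gamma\cdot\xi)uf_e$ annihilates every $g$ of integral zero, so it is constant. Thus the locally integrable function $(\gamma\cdot\xi)uf_e$ is a multiple of the Dirac mass. It must vanish, and $u=0$. \findem

Formula (\ref{lognormal}) also shows that the logarithm of the limiting mass of a window of size $e^{-j}$ is a Gaussian variable of variance $bj$, up to a tight error. This agrees qualitatively with the log-normal histograms of \cite{sc}. We have not attempted a fit to their data.

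\section{Numerical values}\label{secnum}

Take $d=2$, the Pierson--Moskowitz tail $\alpha\omega^{-5}$ with $\alpha=0.0081$, and the spreading function $\frac2\pi\cos^2\vartheta$, $|\vartheta|\leq\pi/2$. Then $\Lambda=\frac\alpha2\,\mathrm{diag}(\frac34,\frac14)$. Wavelengths from $100$ m down to $2$ cm correspond to $\log K\approx8.5$. The relation $s=\Lambda\gamma\log K$ gives the following slopes.

\begin{center}
\begin{tabular}{lcc}
 & along the wind & across the wind\\ \hline
standard deviation of the slope & 0.16 & 0.09\\
the limit count loses its variance ($b=2$) & 0.66 & 0.38\\
specular points disappear ($b=4$) & 0.94 & 0.54\\
twinkles disappear ($b=5$) & 1.05 & 0.61
\end{tabular}
\end{center}

A slope of two standard deviations already has $b\approx0.47$, so the case $\gamma\neq0$ concerns ordinary parts of the glitter pattern. These figures are only leading order values, since $\log K$ is not very large.

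\section{Application to the reflected wave}\label{secwave}

Let $a\in\mathcal C_c^\infty(\R^d)$, $a\neq0$, be the real amplitude of an incident beam, and let $\nu$ be proportional to its wave number. In the Kirchhoff--Fresnel approximation, the field received by the observer is proportional to
$$
\Psi_{\nu,K}=\Big(\frac\nu{2\pi}\Big)^{d/2}\int a(x)\,e^{\ii\nu S(x)}dx,\qquad S(x)=W_K(x,0)-s_K\cdot x-\tfrac k2|x|^2 .
$$
Sea echoes are commonly modeled as a complex Gaussian variable with a random variance. The $K$-distribution of Jakeman and Pusey \cite{jp} corresponds to a Gamma law for this variance. For radiation much shorter than the shortest water wave, Theorem \ref{main} allows us to derive the law.

\begin{theo}\label{wave}
Let $b<2d$. As $\nu\to\infty$ and then $K\to\infty$,
$$
p_K^{-1/2}\,\Psi_{\nu,K}\Rightarrow\sqrt T\,\mathcal N,\qquad T=\int a^2(x)\,e^{-k\gamma\cdot x}\,M^{\rm sp}(dx),
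$$
where $\mathcal N$ is a standard complex Gaussian variable independent of $T$. If $b>0$, the limiting intensity $T|\mathcal N|^2$ has finite moments of order $0<p<2d/b$ and infinite moments of order $p>2d/b$. In particular the limit is not a $K$-distribution.
\end{theo}

\noindent\emph{Proof.} Fix $K$. By Theorem \ref{thrice}, the function $S$ almost surely has finitely many critical points $x_1,\dots,x_N$ in the support of $a$, all non-degenerate. List them in lexicographic order. The method of stationary phase gives, almost surely as $\nu\to\infty$,
$$
\Psi_{\nu,K}=\sum_{l=1}^Na(x_l)\,|\det S''(x_l)|^{-1/2}\,e^{\ii\pi\,\mathrm{sgn}S''(x_l)/4}\,e^{\ii\nu S(x_l)}+o(1).
$$

We show that the phases become independent and uniform. The values of $(S,\nabla S)$ at $q$ distinct points are jointly non-degenerate, since a non-zero exponential polynomial in $\xi$ cannot vanish on a set of positive measure. Apply Theorem \ref{thrice} to $(\nabla S(y_1),\dots,\nabla S(y_q))$ on the open set of distinct $q$-tuples. It shows that the expected number of $q$-tuples of critical points whose values lie in a given null set is zero. So on $\{N=q\}$ the vector $(S(x_l))_l$ has an absolutely continuous law.

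By the Riemann--Lebesgue lemma, for every bounded random variable $G$ and every non-zero $(n_l)\in\mathbb Z^q$,
$$
\E\Big[G\,\1_{N=q}\exp\Big(\ii\nu\sum_ln_lS(x_l)\Big)\Big]\to0 .
$$
Hence $p_K^{-1/2}\Psi_{\nu,K}\Rightarrow\sum_lc_l\,e^{\ii\Theta_l}$. The $\Theta_l$ are independent, uniform on $[0,2\pi]$ and independent of the surface, and
$$
c_l^2=p_K^{-1}a^2(x_l)\,|\det S''(x_l)|^{-1}.
$$

Now let $K\to\infty$. By Theorem \ref{main}(i), $\sum_lc_l^2=RP_K(a^2)/p_K\to T$. Fix $R$. A point with $J\geq2/R$ has $c_l^2\leq(const)R/(K^dp_K)$, which tends to zero. By Proposition \ref{mean}, the expected sum of the $c_l^2$ over the other points is small when $R$ is large. So $\max_lc_l^2\to0$ in probability.

Given the surface, the characteristic function of the sum at $u\in\R^2$ is $\prod_l\mathcal J_0(|u|c_l)$, where $\mathcal J_0$ is the Bessel function of order zero. It tends in probability to $e^{-|u|^2T/4}$, which proves the convergence. The statement on moments follows from (\ref{moments}), whereas a $K$-distribution has moments of all positive orders. \findem

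\end{document}
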